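\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\calclayout

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\h}{\mathsf h}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbb L}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Asymptotic $K(\pi,1)$-ness and quasi-formality]
{Koszulity of cohomology \\ $=$ asymptotic $K(\pi,1)$-ness \\
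$+$ asymptotic quasi-formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 By a theorem of Positselski, an augmented DG-algebra has Koszul
cohomology if and only if it is a $K(\pi,1)$ and all its tensor Massey
products vanish.
 We show that, once a second family of Massey products is taken into
account, both conditions need only be imposed in large weights.
 In fact, if they hold in the weights from $w$ to $2w-2$, then they hold
in all smaller weights, and this range cannot be shortened.
 No finiteness or commutativity is assumed.
 The first family alone suffices when the cohomology is bounded or
graded-commutative, and for pro-$l$-groups it is also enough that
the second family have finite total rank.
 Two counterexamples show that in general neither family can be
left out.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A graded algebra $H=k\oplus H^1\oplus H^2\oplus\dotsb$ over a field~$k$
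is \emph{Koszul}~\cite{Pr,PP} if $\Tor^H_{pq}(k,k)=0$ for $p\ne q$.
 We call the internal degree~$q$ the \emph{weight}, and say that $H$ is
\emph{Koszul up to weight~$w$} if this vanishing holds for $q\le w$.
 Thus Koszulity is an infinite list of conditions, one for each weight.
 No initial segment of the list implies the rest, even for commutative
algebras~\cite{Roos}.
 This paper is about the opposite possibility of deducing Koszulity from
information about large weights only.

 Let $H$ be the cohomology algebra of an augmented DG-algebra~$A$.
 One says that $A$ is a $K(\pi,1)$ if it is quasi-isomorphic to
the cobar construction of a conilpotent coalgebra placed in degree~$0$.
 The \emph{tensor Massey products} of $A$ are the differentials $d_r$,
$r\ge2$, of the Eilenberg--Moore spectral sequence
$$
 E_2=\Tor^H(k,k)\ \Longrightarrow\ H^*\Br(A),
$$
and $A$ is \emph{quasi-formal} if all of them are zero.
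 Positselski~\cite[Theorem~4.3]{Pos} proved that $H$ is Koszul if and
only if $A$ is a quasi-formal $K(\pi,1)$.
 Earlier results of this kind, for graded algebras and for formal
spaces, are due to Priddy~\cite{Pr}, Papadima and Yuzvinsky~\cite{PY},
and Berglund~\cite{Ber}.

 The spectral sequence $E$ computes the analogue of the cohomology of
a loop space.
 There is a companion spectral sequence for the universal cover.
 Setting $C=H^0\Br(A)$, it has the form
$$
 L_1=H\ot\gr C\ \Longrightarrow\ H^*(A\ot_\tau C).
$$
 Its differentials $\delta_r$, $r\ge2$, are Massey products with all
arguments but one of degree~$1$.
 We call them the \emph{linear Massey products}.
 The terms of both spectral sequences are graded by weight.
 We say that $A$ is
\begin{itemize}
\item \emph{a $K(\pi,1)$ in weight~$q\ge1$} if, in this weight,
      $E_\infty$ lies in cohomological degree~$0$ and $L_\infty$
      vanishes;
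\item \emph{asymptotically a $K(\pi,1)$} if this holds for all
      large~$q$;
\item \emph{asymptotically quasi-formal} if all but finitely many of
      its tensor and linear Massey products vanish.
\end{itemize}
 A quasi-formal $K(\pi,1)$ is a $K(\pi,1)$ in every weight and has no
linear Massey products at all (see Section~\ref{families}).
 So the following result strengthens Positselski's theorem.

\begin{mainthm}
 Let $A$ be an augmented DG-algebra over a field, with positively graded
cohomology algebra~$H$.
 Then $H$ is Koszul if and only if $A$ is asymptotically a $K(\pi,1)$
and asymptotically quasi-formal.

 More precisely, let $w\ge2$.
 If in each of the weights $w$, $w+1$,~\dots, $2w-2$ the DG-algebra $A$
is a $K(\pi,1)$ and has no tensor or linear Massey products, then $H$ is
Koszul up to weight $2w-2$.
\end{mainthm}

 For example, if a $K(\pi,1)$ has a nonzero Massey product in
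weight~$q$, then it has a nonzero Massey product in some weight~$q'$
with $q<q'\le2q$.

 In the main classes of examples, one family of Massey products is
enough.
 If $H$ is bounded or graded-commutative, then Positselski's theorem
remains true with ``all the tensor Massey products'' replaced by ``all
but finitely many of them'' (Theorem~\ref{tensor-thm}).
 This covers the cochain algebras of connected spaces and of profinite
groups.
 For an infinite pro-$l$-group, it even suffices that infinitely many
weights be free of tensor Massey products.
 The cohomology of a pro-$l$-group is also Koszul as soon as its linear
Massey products have finite total rank (Theorem~\ref{hopf-thm}).

 For general DG-algebras, the Main Theorem cannot be improved in either
of these ways.
 In Section~\ref{counter} we construct, over any field, two $K(\pi,1)$
DG-algebras with non-Koszul cohomology.
 The tensor Massey products of the first have total rank~$1$, and
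the linear Massey products of the second have total rank~$3$.
 The bound $2w-2$ is sharp, too.
 In the second example $H^1$ is infinite-dimensional, and we do not know
whether this can be avoided.

 The closest earlier asymptotic criteria belong to commutative algebra.
 Avramov and Peeva~\cite{AP} proved that a standard graded commutative
algebra is Koszul if $\Tor_{pq}(k,k)=0$ for $q-p\gg0$.
 When $C$ is dual to a commutative Noetherian local ring, $L_1$ is dual
to the linear part of the minimal resolution of the residue field.
 Herzog and Iyengar~\cite{HI} and \c Sega~\cite{Sega} studied
the exactness of this complex, which characterizes Koszulity, and
the question of whether exactness in large homological degrees
is enough.
 For CW-complexes, a homological version of $L$ was studied by Papadima
and Suciu~\cite{PS}.
 Our proof of the Main Theorem uses no commutativity; it rests on
the \emph{bi}comodule structure of the quotient $\Br(H)/\gr C$.
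 The tools for the two special cases are classical: a socle argument and
the Milnor--Moore theorem~\cite{MM} in Section~\ref{tensor-secn}, and
the transfer of Becker and Gottlieb~\cite{BG}, in the categorical form
of Dold and Puppe~\cite{DP}, in Section~\ref{hopf-secn}.

\Section{Two Families of Massey Products} \label{families}

 Unadorned tensor products are over~$k$.
 Vector spaces may be infinite-dimensional.
 We write $\h(X)$ for the total cohomology of a complex~$X$, and $X_q$
for the component of weight~$q$.
 For bar and cobar constructions and twisted tensor products $\ot_\tau$,
see~\cite{HMS}.

 Let $A$ be an augmented DG-algebra whose cohomology $H$ is positively
graded, i.e., $H^n=0$ for $n<0$ and $H^0=k$.
 By~\cite[Lemma~4.4]{Pos}, $A$ is quasi-isomorphic to a DG-algebra which
is itself positively graded.
 We always replace $A$ by such a model.
 The bar construction $\Br(A)=\bigoplus_p A_+[1]^{\ot p}$ then lies in
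nonnegative cohomological degrees, and its degree~$0$ part is the tensor
coalgebra of~$A^1$.
 Hence $C=H^0\Br(A)$ is a subcoalgebra of this tensor coalgebra.
 The filtration of $\Br(A)$ by the number of factors restricts to
the coaugmentation filtration $N_0C\subset N_1C\subset\dotsb$ of~$C$.
 We put
$$
 D=\gr C,\qquad D_m=N_mC/N_{m-1}C.
$$

 The filtered complex $\Br(A)$ gives the Eilenberg--Moore spectral
sequence
$$
 E_1^{pq}=(H_+^{\ot p})^q,\qquad E_2^{pq}=\Tor^H_{pq}(k,k),\qquad
 d_r\colon E_r^{pq}\rarrow E_r^{p-r,\,q-r+1}.
$$
 The term $E_r^{pq}$ has weight~$q$ and cohomological degree $q-p$, and
it vanishes for $p>q$.
 No differential can hit the diagonal, so
$D_p=E_\infty^{pp}\subset E_1^{pp}=(H^1)^{\ot p}$.
 This embedding takes an element of $N_pC$ to its component of
length~$p$.
 It makes $D$ a graded subcoalgebra of $\Br(H)$ on which
the differential is zero, and $D_1=H^1$.

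 Let $\tau\colon\Br(A)\rarrow A$ be the canonical twisting cochain.
 We use the same letter for its restrictions and for the twisting
cochain $\Br(H)\rarrow H$.
 Filtering $A\ot_\tau C$ by the subcomplexes $A\ot_\tau N_mC$, we get
a spectral sequence
$$
 L_1^{nm}=H^n\ot D_m,\qquad
 \delta_r\colon L_r^{nm}\rarrow L_r^{n+1,\,m-r}.
$$
 The term $L_r^{nm}$ has cohomological degree~$n$, and we assign it
weight $n+m$.
 The first page is the Koszul complex
$$
 K=H\ot_\tau D,
$$
whose differential multiplies an element of $H$ by the first tensor
factor of an element of $D_m\subset(H^1)^{\ot m}$.
 Similarly, $\delta_r$ combines an element of $H$ with the first $r$
factors.

 Both filtrations are increasing, exhaustive and bounded below, so both
spectral sequences converge.
 A quasi-isomorphism of positively graded DG-algebras induces
an isomorphism on $E_1$, hence on $D$, hence on~$L_1$.
 In view of~\cite[Lemma~6.1]{Pos}, nothing depends on the choice of
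the model.

 The maps $d_r^{pq}$ and $\delta_r^{nm}$ with $r\ge2$ are
the \emph{tensor} and the \emph{linear Massey products}, respectively.
 They lower the weight by $r-1$.
 We say that $A$ \emph{has no} tensor (or linear) \emph{Massey products
in weight~$q$} if every such map with the source or the target of
weight~$q$ is zero.
 The \emph{total rank} of a family is the sum of the ranks of its
members.

 By~\cite[Propositions~3.1 and~3.2]{Pos}, $A$ is a $K(\pi,1)$ if and
only if $H^i\Br(A)=0$ for all $i>0$, and in this case the natural map
$\Cob(C)\rarrow A$ is a quasi-isomorphism.
 Then so is $\Cob(C)\ot_\tau C\rarrow A\ot_\tau C$, as one sees from
the filtration~$N$.
 Thus $A\ot_\tau C$ is a semifree resolution of the left
$A$-module~$k$, and $L_\infty=k$.
 It follows that $A$ is a $K(\pi,1)$ if and only if it is a $K(\pi,1)$
in every weight $q\ge1$, in the sense of the introduction.

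 Let us call a weight $q\ge1$ \emph{clean} if $A$ is a $K(\pi,1)$ in
weight~$q$ and has no Massey products of either kind in this weight.
 Put $J=\Br(H)/D$.

\begin{lem} \label{clean-lem}
 A weight $q\ge1$ is clean if and only if the complexes $J_q$ and $K_q$
are acyclic.
\end{lem}

\begin{proof}
 Since $D$ injects into $\h(\Br(H))=E_2$, we have $\h(J)=E_2/D$.
 Also $\h(K)=L_2$.
 If $q$ is clean, then in weight~$q$ we have $E_2=E_\infty=D$ and
$L_2=L_\infty=0$.
 Conversely, suppose that $E_2=D$ and $L_2=0$ in weight~$q$.
 The elements of $D$ are permanent cycles and are not hit by any
differential, so $q$ is clean.
\end{proof}

 The quotient $J$ is a DG-bicomodule over $\Br(H)$.
 Consider the complex of graded left $H$-modules $Y=H\ot_\tau J$.
 The middle term of the exact sequence
$$
 0\rarrow K\rarrow H\ot_\tau\Br(H)\rarrow Y\rarrow0
$$
is the bar resolution of~$k$.
 Therefore, up to a shift of cohomological degree,
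\begin{equation} \label{K-and-Y}
 \h(Y_q)\simeq\h(K_q)\quad\text{for }q\ge1,
 \qquad\text{while}\quad Y_0=J_0=0.
\end{equation}
 The complex $Y_q$ has a finite filtration with quotients
$H^i\ot J_{q-i}$.
 Hence
\begin{equation} \label{lowest}
 \h(Y_q)\simeq\h(J_q)\quad\text{whenever $J_i$ is acyclic for all }i<q.
\end{equation}
 For a quasi-formal $K(\pi,1)$ we have $E_2=D$, so $J$ is acyclic.
 By~\eqref{K-and-Y} and~\eqref{lowest}, all weights are then clean.

\Section{The Asymptotic Conditions Imply Koszulity}

 The following proposition is the heart of the matter.

\begin{prop} \label{window-prop}
 Let $w\ge2$.
 If $J_q$ and $K_q$ are acyclic for $w\le q\le2w-2$, then they are
acyclic for $1\le q\le 2w-2$.
\end{prop}

\begin{proof}
 Put $B=\Br(H)$.
 For a nonnegatively weight-graded right DG-comodule $M$ over $B$ and
a complex $Y'$ of nonnegatively graded left $H$-modules, the submodules
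$Y'_{\ge j}$ induce a finite filtration of $(M\ot_\tau Y')_s$.
 Its quotients are the ordinary tensor products of complexes
\begin{equation} \label{quotients}
 M_{s-j}\ot Y'_j,\qquad 0\le j\le s.
\end{equation}
 We will also use the fact that the left coaction induces
a quasi-isomorphism
\begin{equation} \label{unit}
 J\rarrow B\ot_\tau H\ot_\tau J=B\ot_\tau Y.
\end{equation}
 Indeed, filter both sides by the subcomodules $J_{\le i}$.
 The associated graded maps $J_i\rarrow(B\ot_\tau H)\ot J_i$ are
quasi-isomorphisms, because $B\ot_\tau H$ resolves~$k$.

 By~\eqref{K-and-Y} and~\eqref{lowest}, it suffices to prove that $J_q$
is acyclic for $q<w$.
 Suppose it is not, and let $a$ be the greatest weight less than~$w$
with $\h(J_a)\ne0$.
 Applying~\eqref{lowest} to the least such weight, we see that $Y$ also
has cohomology in some weight less than~$w$.
 Let $b$ be the greatest weight less than $w$ with $\h(Y_b)\ne0$, and
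put $s=a+b$.
 Then $b\ge1$ and $s\le2w-2$.
 So the hypothesis and~\eqref{K-and-Y} give
\begin{equation} \label{gaps}
 \h(J_i)=0\ \text{ for }a<i\le s,\qquad
 \h(Y_j)=0\ \text{ for }b<j\le s.
\end{equation}

 Let $\overline Y=Y/Y_{>b}$.
 Its top component $Y_b\subset\overline Y$ is a subcomplex of
$H$-modules annihilated by~$H_+$.
 The projection $B\rarrow J$ is a morphism of \emph{right}
DG-comodules, so we have a commutative square of complexes
$$
\begin{CD}
 B_a\ot Y_b @>>> (B\ot_\tau\overline Y)_s \\
 @VVV @VVV \\
 J_a\ot Y_b @>>> (J\ot_\tau\overline Y)_s.
\end{CD}
$$
 The left arrow is surjective on cohomology, since
$\h(B)\rarrow\h(J)$ is surjective.
 The bottom arrow is injective, and by~\eqref{quotients} its cokernel is
filtered by the complexes $J_{s-j}\ot Y_j$ with $0\le j<b$.
 These are acyclic by~\eqref{gaps}, so the bottom arrow is
a quasi-isomorphism.
 As $\h(J_a)\ot\h(Y_b)\ne0$, the diagonal of the square is nonzero on
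cohomology.

 On the other hand, $(B\ot_\tau Y_{>b})_s$ is filtered by the complexes
$B_{s-j}\ot Y_j$ with $b<j\le s$, which are acyclic by~\eqref{gaps}.
 Together with~\eqref{unit}, this gives
$$
 \h\bigl((B\ot_\tau\overline Y)_s\bigr)\simeq
 \h\bigl((B\ot_\tau Y)_s\bigr)\simeq\h(J_s)=0,
$$
where the last equality is~\eqref{gaps} again.
 Thus the diagonal of the square factors through an acyclic complex,
a contradiction.
\end{proof}

 We can now prove the Main Theorem in a slightly expanded form.

\begin{thm} \label{main-thm}
 Let $A$ be an augmented DG-algebra with positively graded
cohomology~$H$.
 If $w\ge2$ and the weights $w$,~\dots, $2w-2$ are clean, then so are
all smaller positive weights, and $H$ is Koszul up to weight $2w-2$.
 The following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item the algebra $H$ is Koszul;
\item $A$ is asymptotically a $K(\pi,1)$ and asymptotically
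      quasi-formal;
\item for infinitely many $w$, the weights $w$,~\dots, $2w-2$ are clean.
\end{enumerate}
\end{thm}

\begin{proof}
 The first assertion follows from Lemma~\ref{clean-lem} and
Proposition~\ref{window-prop}, because $\h(J)=\Tor^H(k,k)/D$ and $D$
lies on the diagonal.
 It yields (c)$\,\Rightarrow\,$(a).
 Finitely many nonzero Massey products involve only finitely many
weights, so (b)$\,\Rightarrow\,$(c).
 Finally, if $H$ is Koszul, then $E_2$ lies in cohomological degree~$0$.
 So $A$ is a quasi-formal $K(\pi,1)$, and all weights are clean by
the last paragraph of Section~\ref{families}.
\end{proof}

 When the differential of $A$ is zero, $D$ is the whole diagonal
of~$E_2$, and we obtain a statement about graded algebras.

\begin{cor}
 A positively graded algebra $H$ is Koszul provided that, in all
sufficiently large weights, $\Tor^H(k,k)$ is diagonal and the Koszul
complex $H\ot_\tau\bigoplus_p\Tor^H_{pp}(k,k)$ is exact. \qed
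\end{cor}

\Section{Tensor Massey Products Suffice for Bounded or Commutative
Cohomology} \label{tensor-secn}

\begin{thm} \label{tensor-thm}
 Let $A$ be a $K(\pi,1)$ with the cohomology algebra $H$, and let
$C=H^0\Br(A)$. \par
\textup{(a)} Suppose that $H^n=0$ for $n>c$, where $c\ge1$.
 If $A$ has no tensor Massey products in the weights
$w$,~\dots, $w+c-1$, then $H$ is Koszul up to weight $w+c-1$. \par
\textup{(b)} Suppose that $H$ is graded-commutative and\/
$\dim C=\infty$.
 If $A$ has no tensor Massey products in weight~$w$, then $H$ is Koszul
up to weight~$w$. \par
\textup{(c)} Suppose that $H$ is bounded or graded-commutative.
 Then $H$ is Koszul if and only if all but finitely many tensor Massey
products of $A$ vanish.
\end{thm}

\begin{proof}
 Put $T=\Tor^H(k,k)$.
 Since $E_\infty$ is diagonal, $T$ is diagonal in every weight without
tensor Massey products.

 Part~(a).
 The case $H=k$ is trivial, so we may assume that $H^c\ne0$.
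 It suffices to show that if $T_{pq}\ne0$ with $p<q$, then
$T_{p+1,q'}\ne0$ for some $q<q'\le q+c$.
 Indeed, $(p+1,q')$ is again off the diagonal, and a sequence of weights
increasing by steps of at most~$c$ cannot jump over $c$ consecutive
integers.

 Let $(P,\partial)$ be the minimal graded free resolution of the left
$H$-module~$k$.
 Choose a basis element $e\in P_p$ of weight~$q$ and $0\ne u\in H^c$.
 We have $p\ge1$ and $\partial(P)\subset H_+P$, so $ue$ is a nonzero
cycle, and hence a boundary.
 Write $ue=\sum_i u_i\,\partial f_i$, where the $f_i$ are basis elements
of $P_{p+1}$ of weights $q_i$ and $u_i\in H^{q+c-q_i}$.
 The terms with $\deg u_i\ge c$ vanish.
 So $0\le q+c-q_i<c$ for some~$i$, as required.

 Part~(b).
 The shuffle product makes $T$ a connected bigraded Hopf algebra.
 The diagonal $T^0=\bigoplus_pT_{pp}$ is its part of cohomological
degree~$0$, hence a Hopf subalgebra.
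 A connected graded Hopf algebra is a free module over any graded Hopf
subalgebra~\cite[Theorem~4.4]{MM}, so $T$ has a bihomogeneous basis
over~$T^0$.
 If $T$ is not diagonal in weight~$q$, then some basis element of weight
at most $q$ lies off the diagonal.

 Suppose that the weights of $T^0$ are unbounded.
 Then $T_{pp}\ne0$ for all $p\ge0$, because
$T_{p+1,p+1}\subset T_{pp}\ot H^1$.
 Multiplying the above basis element by $T^0$, we see that $T$ is not
diagonal in any weight $\ge q$.
 This is the desired conclusion.
 It remains to check that $T^0$ is unbounded when $\dim C=\infty$.
 If $\dim H^1<\infty$, then already $D\subset T^0$ is unbounded.
 If $\dim H^1=\infty$, we use the following observation:
\begin{itemize}
\item[$(*)$] a product of $m$ linearly independent homogeneous elements
of $\Tor_1^H(k,k)$ is nonzero in~$T$.
\end{itemize}
 Indeed, these elements are primitive, so the component in
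$\Tor_1^H(k,k)^{\ot m}$ of the iterated coproduct of their product is
a signed sum of $m!$ linearly independent tensors.

 Part~(c).
 The ``only if'' assertion is clear.
 Suppose that only finitely many tensor Massey products are nonzero.
 By~(a) and the proof of~(b), the only case left is that of
a graded-commutative $H$ with bounded~$T^0$.
 If $H^1=0$, then $C=k$ and $H=k$.
 If $0\ne x\in H^1$ and $\operatorname{char}k\ne2$, then $x^2=0$ and
$x^{\ot p}\in T_{pp}$ for all~$p$, contrary to boundedness.
 So we may assume that $\operatorname{char}k=2$, and $H$ is commutative.

 Now all of $T$ is bounded in weight.
 By~$(*)$, the algebra $H$ is finitely generated.
 The $H$-module $k$ has finite projective dimension, so $H$ is
a polynomial algebra by the graded Auslander--Buchsbaum--Serre theorem.
 Let $n_1$,~\dots, $n_e$ be the degrees of its generators.
 Comparing the Euler characteristics of $E_2$ and $E_\infty$, we get
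$$\textstyle
 \prod_{i=1}^e\bigl(1+(-1)^{n_i-1}\bigr)=\dim C>0.
$$
 Hence all the $n_i$ are odd, and $E_2$ lies in even cohomological
degrees.
 Therefore $E_2=E_\infty$ is diagonal.
\end{proof}

\Section{Linear Massey Products Suffice for Groups} \label{hopf-secn}

 If the linear Massey products of a $K(\pi,1)$ have finite total
rank~$\rho$, then the equality $L_\infty=k$ implies
\begin{equation} \label{euler}
 \dim\h(K)=1+2\rho\qquad\text{and}\qquad
 \sum\nolimits_n(-1)^n\dim H^n(K)=1.
\end{equation}
 For the coalgebra of functions on a group, this Euler characteristic
can be fed into a transfer argument.

\begin{thm} \label{hopf-thm}
 Let $C$ be a commutative Hopf algebra which is conilpotent as
a coalgebra.
 If the linear Massey products of $A=\Cob(C)$ have finite total rank,
then $H=\Ext_C^*(k,k)$ is Koszul.
\end{thm}

\begin{proof}
 The coaugmentation filtration is multiplicative, so $D=\gr C$ is
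a connected commutative Hopf algebra graded by weight.
 The weight does not enter the sign rule.
 The algebra $H$ is graded-commutative, being the cohomology of a Hopf
algebra.
 Let $\mathsf D$ be the derived category of weight-graded right
$D$-comodules.
 The exact functor $\ot$ makes it a symmetric monoidal category with
unit object~$k$.

 Regard $K=H\ot D$ as a complex of right comodules by means of
the second factor, and equip it with the multiplication
$\mu\colon K\ot K\rarrow K$ of a tensor product of algebras.
 Then $\mu$ and the unit $\eta\colon k\rarrow K$ are comodule maps.
 In Sweedler's notation, the differential of $K$ is, up to an overall
sign,
$$
 u\ot f\longmapsto(-1)^{\deg u}\,u\,\tau(f_{(1)})\ot f_{(2)}.
$$
 The projection $\tau\colon D\rarrow D_1=H^1$ satisfies
$\tau(fg)=\tau(f)\varepsilon(g)+\varepsilon(f)\tau(g)$, where
$\varepsilon$ is the counit.
 Since $H$ is graded-commutative, it follows that the differential is
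a derivation.
 So $\mu$ and $\eta$ are morphisms in~$\mathsf D$.

 By~\eqref{euler}, $\h(K)$ is finite-dimensional.
 Every comodule is the union of its finite-dimensional subcomodules, so
$K$ is isomorphic in $\mathsf D$ to a finite-dimensional complex.
 In particular, it has a dual object~$K^\vee$.
 Define $t\colon K\rarrow k$ as the composition
$$
 K\xrightarrow{\ \id\ot\mathrm{coev}\ }K\ot K\ot K^\vee
 \xrightarrow{\ \mu\ot\id\ }K\ot K^\vee\simeq K^\vee\ot K
 \xrightarrow{\ \mathrm{ev}\ }k.
$$
 As $\eta$ is a unit for $\mu$, the composition $t\eta$ is the trace
of~$\id_K$.
 This scalar can be computed after forgetting the coaction, so it is
the Euler characteristic~\eqref{euler}.
 Thus $t\eta=1$, and $k$ is a retract of $K$ in~$\mathsf D$.

 Consequently, $\Ext^n_D(k,k)$ is a graded direct summand of
$\Ext_D^n(k,K)$.
 Now $K$ is a bounded below complex of cofree comodules, and its
subcomplex of coinvariants is $H\ot1$ with zero differential.
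 Hence $\Ext^n_D(k,K)=H^n$, which lies in weight~$n$.
 So the graded coalgebra $D$ is Koszul.
 The spectral sequence from $\Ext^*_D(k,k)$ to $\Ext^*_C(k,k)$ then
degenerates, and $H$ is isomorphic to the Koszul algebra
$\Ext_D^*(k,k)$; see~\cite{PV} or the last paragraph
of~\cite[Section~5]{Pos}.
\end{proof}

 Let $k$ have characteristic~$l>0$.
 The locally constant $k$-valued functions on a pro-$l$-group $\Gamma$
form a conilpotent commutative Hopf algebra, whose cobar construction is
the cochain DG-algebra of~$\Gamma$.
 Theorems~\ref{tensor-thm} and~\ref{hopf-thm} give the following.

\begin{cor}
 For a pro-$l$-group $\Gamma$, the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item the algebra $H^*(\Gamma,k)$ is Koszul;
\item all but finitely many tensor Massey products vanish;
\item the linear Massey products have finite total rank.
\end{enumerate}
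 If\/ $\Gamma$ is infinite, they are also equivalent to the existence of
infinitely many weights without tensor Massey products. \qed
\end{cor}

\Section{One Family Does Not Suffice in General} \label{counter}

 The field $k$ is arbitrary in this section.
 We begin with the range of weights.

\begin{ex}
 Let $w\ge3$ and $A=k\oplus ku$, with $\deg u=w-1$ and zero
differential.
 Then $D=k$ and $K=A$, while $\h(J)$ lies in the weights divisible by
$w-1$.
 So the weights $w$,~\dots, $2w-3$ are clean, although $H$ is not Koszul
up to weight $w-1$.
 Thus $2w-2$ cannot be lowered in the hypothesis of
Theorem~\ref{main-thm}.
\end{ex}

 The next example shows that the linear Massey products cannot be omitted
from Theorem~\ref{main-thm}.
 Rings of this kind, obtained by factoring out the socle of a Gorenstein
ring, were studied by Levin and Avramov~\cite{LA}.

\begin{ex}
 Let $S=k[x,y,z]/(x^2,y^2,z^2)$ and $C=(S/(xyz))^*\subset S^*$.
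 We claim that the only nonzero tensor Massey product of $A=\Cob(C)$ is
a map $d_2\colon E_2^{3,3}\rarrow E_2^{1,2}$ of rank one.

 The algebra $S$ is Koszul, so $Q=H^*\Cob(S^*)$ is its quadratic dual.
 The DG-algebra $\Cob(S^*)$ is obtained from $A$ by freely adjoining
one generator~$e$, dual to $xyz$, whose differential is a cocycle
$\zeta\in A^2$.
 Let $A'$ be obtained from $A$ by freely adjoining $e$ and~$u$, with
$de=\zeta-u$ and $du=0$.
 Replacing the generator $u$ by $\zeta-u$, one sees that $A\rarrow A'$ is
a quasi-isomorphism.

 The grading of $S$ induces an internal grading of $A'$, in which $e$
and $u$ have degree~$3$.
 The filtration of $A'$ by the powers of the ideal $(u)$ is finite in
each internal degree.
 Its associated graded DG-algebra is the free product $\Cob(S^*)*k[u]$,
with cohomology $Q*k[u]$.
 The generators of $Q*k[u]$ lift to cocycles in $A'$, so the spectral
sequence of this filtration degenerates.
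 The relations of $Q$ hold in $H^*(A')$, because $A'$ and $\Cob(S^*)$
agree in internal degrees~$\le2$.
 Hence $H\simeq Q*k[u]$, with $u\in H^2$.

 In particular, $H$ is not Koszul.
 The space $E_2=\Tor^H(k,k)$ is the sum of $S^*$, placed on the diagonal,
and a line in bidegree $(1,2)$.
 Since $E_\infty=C$, the claim follows.
\end{ex}

 It is harder to see that the tensor Massey products cannot be omitted,
and that Theorem~\ref{hopf-thm} fails for general conilpotent
coalgebras.

\begin{thm} \label{counter-thm}
 There is a $K(\pi,1)$ DG-algebra whose linear Massey products have
total rank~$3$ and whose cohomology algebra is not generated in
degree~$1$.
\end{thm}

 In the construction, complexes have a \emph{homological} degree~$i$,
which is lowered by the differential and governs the signs, and
an \emph{internal} degree~$j$, which is preserved.
 Graded algebras are placed in homological degree~$0$.
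 A DG-algebra bigraded in this way becomes a DG-algebra in the previous
sense, with cohomological degree $j-i$, if one replaces $uv$ by
$(-1)^{i(u)j(v)}uv$ and $du$ by $(-1)^{j(u)}du$.
 The same rule applies to DG-modules and respects tensor products.

 Let $G=k\langle a,x\rangle/(ax)$, with $a$ and $x$ of internal
degree~$1$.
 This is a Koszul algebra with the basis $x^sa^t$, where $s,t\ge0$.
 The left module $U=G/Gx$ and the right module $V=G/aG$ have the linear
free resolutions
\begin{equation} \label{resolutions}
 0\rarrow G\xrightarrow{\ \cdot a\ }G\xrightarrow{\ \cdot x\ }G
 \qquad\text{and}\qquad
 0\rarrow G\xrightarrow{\ x\cdot\ }G\xrightarrow{\ a\cdot\ }G,
\end{equation}
respectively.
 We first produce a linear complex of bimodules whose higher homology
disappears after tensoring with~$V$.

\begin{lem} \label{bimodule-lem}
 There is a complex $X$ of free graded $G$-bimodules, with five
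generators, all in bidegrees of the form $(i,i+1)$ with $i\ge0$, such
that \par
\textup{(a)} $H_i(X)=0$ for $i\ge2$, and $H_1(X)$ is the bimodule $G$
with the generator placed in internal degree~$3$; \par
\textup{(b)} $H_i(V\ot_GX)=0$ for $i\ne0$.
\end{lem}

\begin{proof}
 Let $X'$ be the free bimodule on the symbols $[v]$, where $v$ runs over
the nine segments of the word $axcax$ that contain the letter~$c$.
 A word of length $n$ has bidegree $(n-1,n)$.
 Put
$$
 d[v_1\dotsm v_n]=v_1[v_2\dotsm v_n]+(-1)^{n-1}[v_1\dotsm v_{n-1}]v_n,
$$
omitting any term in which $c$ would leave the bracket.
 Up to signs and a shift of internal degree, $X'$ is the tensor product
of the resolutions~\eqref{resolutions}.
 So its homology is $U\ot V$, in homological degree~$0$.

 Let $X''$ be the Koszul bimodule resolution of~$G$, shifted so that its
lowest generator $e$ has bidegree $(2,3)$.
 Its other generators are $e_a$, $e_x$, $e_{ax}$, with
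$$
 de_a=ae-ea,\qquad de_x=xe-ex,\qquad de_{ax}=ae_x+e_ax.
$$
 Define $\varphi\colon X'\rarrow X''$ by sending $[c]$, $[xc]$, $[ca]$
to zero, each of $[axc]$, $[xca]$, $[cax]$ to~$e$, and $[axca]$,
$[xcax]$, $[axcax]$ to $e_a$, $e_x$, $e_{ax}$, respectively.
 The formulas
\begin{gather*}
 d[axca]=a[xca]-[axc]a,\qquad d[xcax]=x[cax]-[xca]x,\\
 d[axcax]=a[xcax]+[axca]x
\end{gather*}
show that $\varphi$ is a surjective morphism of complexes.
 Its kernel $X$ is free on $[c]$, $[xc]$, $[ca]$, $[axc]-[xca]$ and
$[cax]-[xca]$.
 The long exact sequence of homology gives~(a).

 The module $V$ has a basis formed by $1$ and the $x^sa^t$ with
$s\ge1$, $t\ge0$.
 The kernel of the right multiplication by $x$ on $V$ is spanned by
the $x^sa^t$ with $s,t\ge1$.
 This is also the image of the right multiplication by~$a$, whose kernel
is $k\cdot1$.
 Hence $\Tor_1^G(V,U)=0$ and $\Tor_2^G(V,U)=k$.
 So the only homology of $V\ot_GX'$ in positive degrees is a copy of
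the right module $V$ in degree~$2$, generated by $1\ot[axc]$.
 The only homology of $V\ot_GX''$ is a copy of $V$ in degree~$2$,
generated by $1\ot e$.
 Thus $V\ot_G\varphi$ is an isomorphism on the homology in positive
degrees.
 Its kernel is $V\ot_GX$, which proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter-thm}]
 Let $Z=G\ot G\ot\dotsb$ be the union of the finite tensor powers
of~$G$.
 It is a Koszul algebra, and splitting off the first factors gives
identifications $Z=G\ot Z=G\ot G\ot Z$.
 Make $M=X\ot V\ot Z$ a complex of $Z$-bimodules by the rules
\begin{align*}
 (g\ot z')\cdot(\xi\ot v\ot z)&=g\xi\ot v\ot z'z,\\
 (\xi\ot v\ot z)\cdot(g_0\ot g_1\ot z')&=\xi g_1\ot vg_0\ot zz'.
\end{align*}
 Our DG-algebra is the tensor algebra
$$
 A=Z\,\oplus\,M\,\oplus\,M\ot_ZM\,\oplus\,\dotsb=Z\oplus(M\ot_ZA).
$$
 It is positively graded by the cohomological degree $j-i$.
 Both $M$ and $A$ are complexes of free left $Z$-modules in nonnegative
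homological degrees.

\smallskip
 \emph{Step 1: $A$ is a $K(\pi,1)$.}
 Apply $k\lot_Z{-}\lot_Ak$ to the exact sequence of $Z$-$A$-bimodules
$0\rarrow M\ot_ZA\rarrow A\rarrow Z\rarrow0$.
 This presents $k\lot_Ak$ as the cone of a morphism
$k\lot_ZM\lot_Zk\rarrow k\lot_Zk$.
 The homology of the target lies on the line $j=i$.
 The source is
$$
 (k\ot_GX\ot_Gk)\ot(V\lot_Gk)\ot(k\lot_Zk),
$$
whose homology lies on the line $j=i+1$.
 So the homology of $k\lot_Ak$ lies on the line $j=i$.
 In other words, $H^*\Br(A)$ lies in cohomological degree~$0$.

\smallskip
 \emph{Step 2: the homology of $A$.}
 Call a complex of right $Z$-modules \emph{special} if it has the form
$V\ot W$, with $Z=G\ot Z$ acting factorwise, where $W$ is a complex of
right $Z$-modules with homology only in degree~$0$.
 By the definition of~$M$,
$$
 (V\ot W)\ot_ZM\simeq V\ot W',\qquad\text{where}\quad
 W'=(V\ot_GX)\ot W
$$
and $Z=G\ot Z$ acts on $W'$ factorwise.
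 So by Lemma~\ref{bimodule-lem}(b), the functor ${-}\ot_ZM$ preserves
special complexes.
 The right modules $H_s(M)\simeq V\ot(H_s(X)\ot Z)$ are special, and
they vanish for $s\ne0,1$.
 Hence the complexes $H_s(M)\ot_ZA$ have homology only in degree~$0$.

 Now tensor the truncation triangle $H_1(M)[1]\rarrow M\rarrow H_0(M)$
with $A$ over~$Z$.
 We find that the only nonzero homology spaces of $A$ are $Q=H_0(A)$ and
$I=H_1(A)$, and that $I$ is the homology of $H_1(M)\ot_ZA$.
 Regard $Q$ and $I$ as right DG-modules over $A$ through the projection
$A\rarrow Q$.
 Since $A$ lies in nonnegative homological degrees, canonical truncation
shows that the DG-module $H_1(M)\ot_ZA$ is quasi-isomorphic to its
homology~$I$.

 By Lemma~\ref{bimodule-lem}(a), $H_1(M)$ is the right module $V\ot Z$
over $G\ot Z=Z$, generated in internal degree~$3$.
 It follows that $I$ is nonzero and starts in internal degree~$3$.
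 Furthermore,
\begin{equation} \label{I-perfect}
 I\lot_Ak\simeq H_1(M)\lot_Zk\simeq V\lot_Gk,
\end{equation}
the last isomorphism shifting the internal degree by~$3$.
 By~\eqref{resolutions}, this complex has three-dimensional homology,
in the internal degrees $3$, $4$,~$5$.
 The triangle $I[1]\rarrow A\rarrow Q$ then shows that $Q\lot_Ak$ has
four-dimensional homology.

 The ideal $I$ of $H=Q\oplus I$ lies in cohomological degrees~$\ge2$.
 So $H^1$ is contained in the proper subalgebra $Q$ and does not
generate~$H$.

\smallskip
 \emph{Step 3: the linear Massey products.}
 The coalgebra $C=H^0\Br(A)$ inherits the internal grading.
 Its space of primitive elements $H^1$ lies in internal degree~$1$.
 Hence the coaugmentation filtration of $C$ is the filtration by internal
degree, and $D=C$.
 The twisting cochain $\tau\colon C\rarrow A$ takes the component of
internal degree $j$ to homological degree $j-1$, so its composition with
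$A\rarrow Q$ vanishes unless $j=1$.
 Therefore, up to shifts and signs, the Koszul complex of $A$ is
$$
 K=(Q\ot_\tau C)\oplus(I\ot_\tau C).
$$
 By Step~1, $A\ot_\tau C$ is a semifree resolution of~$k$.
 So the two summands compute $Q\lot_Ak$ and $I\lot_Ak$, and Step~2 gives
$\dim L_2=4+3=7$.
 Since $L_\infty=k$, the linear Massey products have total rank~$3$.
\end{proof}

\end{document}
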